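# Quantum Approximate Optimization Algorithm with an Optimal Number of Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fixed-Parameter-Count Quantum Approximate Optimization Algorithm (FPC-QAOA) replaces the layer angles of QAOA by interpolated schedules, and has been observed to perform as well as QAOA on benchmarks. We prove a worst-case guarantee for it and determine how many parameters that guarantee costs. Every QAOA circuit of total angle $T$, of any depth and with arbitrarily irregular angles, is reproduced to accuracy $\varepsilon$ in energy per unit weight by FPC-QAOA with $\exp[O(\sqrt{T+\ln(1/\varepsilon)})]$ parameters. The same parameter values work for all Ising instances of bounded local strength and all system sizes, with no gap assumption. We prove a matching lower bound for every ansatz, so the minimal count is $\exp[\Theta(\sqrt{T+\ln(1/\varepsilon)})]$. It is independent of depth and size and subpolynomial in $1/\varepsilon$, but superpolynomial in $T$. On lattices, $T^{1+o(1)}$ parameters suffice at fixed accuracy.

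## I. Introduction

Combinatorial optimization is one of the main proposed uses of near-term quantum processors. The usual approach is variational: a circuit prepares a trial state and a classical routine tunes its angles. In the Quantum Approximate Optimization Algorithm (QAOA) [1], depth $N$ comes with $2N$ angles. Tuning them is hard in the worst case [2] and can be obstructed by barren plateaus [3]. The number of parameters is therefore a resource in its own right.

Several methods reduce this number by tying the angles to a few smooth functions. Fourier schedules [4] and linear ramps [5] are supported by numerical evidence. Truncated polynomial expansions come with error bounds, but these require regular schedules and grow with depth [6]. Saavedra-Pino *et al.* [7] introduced FPC-QAOA, whose parameter count depends on neither size nor depth, and found empirically that it competes with QAOA. Rigorous results for deep circuits cover slowly varying angles, in the Sherrington–Kirkpatrick model [8] or under a gap assumption [9]. High-order product formulas [10] likewise rely on regularity in time, although optimal protocols need not be smooth [11]. None of these results says how many parameters reproduce all of QAOA.

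The closest work lies outside QAOA. Ferrucci, Perrée and Lyons [12] study concise representations of a driving path by truncated iterated integrals on subintervals. Our upper bound rests on the same trade-off between the number of subintervals and the truncation degree. Mackay *et al.* [13] find optimal compression laws for driven lattice dynamics in terms of a different resource, the Schmidt rank. Lloyd and Montangero [14] relate the information in a control to the dimension of the reachable set, which grows with system size.

In this work, we show that the number of parameters needed to reproduce every QAOA circuit of total angle $T$ to accuracy $\varepsilon$ is

$$
K(T,\varepsilon)=e^{\Theta(\sqrt\Lambda)},\qquad \Lambda=T+\ln(1/\varepsilon). \tag{1}
$$

The upper bound is uniform in system size, is attained by the ansatz of Ref. [7] itself, and adds at most $1$ to the total angle. First-order averaging of the schedule gives only $e^{O(\Lambda)}$. The lower bound holds for any ansatz, with any gates and any depth. To our knowledge, neither bound was known for QAOA.

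## II. FPC-QAOA

An *instance* is an Ising Hamiltonian on $n$ qubits,

$$
H_p=\sum_{u<v}J_{uv}Z_uZ_v+\sum_v h_vZ_v,\qquad |h_v|+\sum_u|J_{uv}|\le1\quad\text{for all }v, \tag{2}
$$

with $J$ symmetric and of zero diagonal. The normalization only fixes the unit of the cost angles, and both sparse and dense graphs are allowed. The total weight is $W=\sum_{u<v}|J_{uv}|+\sum_v|h_v|\le n$. The three generators are

$$
H_1=-\sum_vX_v,\qquad H_2=H_p,\qquad H_3=\sum_vh_vZ_v .
$$

A *protocol* $P$ is a finite list of pulses $e^{-it_lH_{a_l}}$ with real angles $t_l$. Its *pattern* is $(a_1,a_2,\dots)$ and its *total angle* is $|P|=\sum_l|t_l|$. It acts on $|+\rangle\equiv|+\rangle^{\otimes n}$, and we write $\langle O\rangle_P$ for expectations in the final state. Standard QAOA circuits are the protocols that use only $H_1$ and $H_2$.

### A. Fixed-parameter-count formulation

FPC-QAOA [7] has a nominal duration $T_0>0$ and $N$ Trotter steps. Step $j$ applies

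$$
\prod_{a=1}^3\exp\!\Big[-i\frac{T_0}{N}F_a\Big(\frac{j-1/2}{N}\Big)H_a\Big]. \tag{3}
$$

Each $F_a$ is a $C^1$ cubic Hermite interpolant on the nodes $s_l=l/(n_p+1)$, $0\le l\le n_p+1$, and is monotone between adjacent nodes. The boundary values are $F_1(0)=F_2(1)=1$ and zero otherwise. The $3n_p$ real values at the interior nodes are the parameters.

### B. Schedule parameterization by signatures

We choose the control values by matching iterated integrals of the target circuit. For noncommuting letters $\xi_1,\xi_2,\xi_3$, the *signature* [15] of $P$ is the formal series

$$
S(P)=e^{t_1\xi_{a_1}}e^{t_2\xi_{a_2}}\cdots .
$$

We measure polynomials in the letters by the $\ell^1$ norm of their coefficients, which is submultiplicative. The part of $S(P)$ of degree $r$ has norm at most $|P|^r/r!$. Concatenating protocols multiplies their signatures. Reversing a protocol and negating its angles inverts its signature.

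Let $\mathrm{ad}(A)=i[A,\cdot\,]$. The substitution $\xi_a\mapsto\mathrm{ad}(H_a)$ sends $S(P)$ to the Heisenberg evolution $\Phi_P$ of the protocol. It sends a Lie polynomial $L$ to $\mathrm{ad}(\hat L)$, where $\hat L$ is $L$ evaluated on the $H_a$ with the bracket $i[\cdot,\cdot]$.

Three lemmas, proved in Appendix B, underlie the construction. The first is a Lieb–Robinson estimate [16] for a variant of the quantum Lipschitz constant [17],

$$
\|O\|_{\rm Lip}=\sum_v d_v(O),\qquad d_v(O)=\max_{A\in\{X_v,Y_v,Z_v\}}\|[A,O]\| .
$$

**Lemma 1 (locality).** *For every instance:*

*(a)* $\|\Phi_P(O)\|_{\rm Lip}\le e^{4|P|}\|O\|_{\rm Lip}$.

*(b) If $S(P)$ and $S(P')$ agree through degree $k$ and $\ell=|P|+|P'|\le1/16$, then*

$$\|\Phi_P(O)-\Phi_{P'}(O)\|\le(8\ell)^{k+1}\|O\|_{\rm Lip}.$$

*(c) If $O$ is a Pauli string of weight at most two, the degree-$r$ part of $S(P)$ contributes an operator of norm at most $(4|P|)^r$ to $\Phi_P(O)$.*

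The other two are quantitative forms of Chow's theorem [18]. They use Suzuki's cancellation of successive orders [10], applied to commutators as in Ref. [19], and the Solovay–Kitaev idea of correcting a residual by commutators [20].

**Lemma 2 (synthesis).** *Let $k\ge2$, and let $L=\sum_{k/2<j\le k}L_j$ be a Lie polynomial whose homogeneous parts obey $\|L_j\|\le\rho^j$. There is a protocol with signature $1+L$ through degree $k$, with at most $12^k$ pulses, each of angle at most $8\rho$ in absolute value. Its pattern depends only on $k$, and its angles are continuous in $L$. Letters absent from $L$ receive angle zero.*

**Lemma 3 (matching).** *Let $k$ be a power of two and $0<\delta\le1$. There is a pattern of at most $e^{O(k)}\delta^{-2\log_2k}$ pulses with the following property. Every protocol $P$ can be assigned a protocol $P'$ of this pattern, with the same signature through degree $k$ and with $|P'|\le(1+\delta)|P|$. The assignment is continuous in the angles of $P$.*

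### C. Cost function and performance metrics

The cost is $E_P=\langle H_p\rangle_P$. Since $\langle+|H_p|+\rangle=0$, the enhancement ratio of Ref. [7] is $\eta=E_{\rm FPC}/E_{\rm QAOA}$.

Counting real parameters requires some stability, because one real number can store arbitrarily many digits. We follow the definition of nonlinear widths [21]. A *$K$-parameter family* is any rule that assigns a number $E_\theta$ to each $\theta\in\mathbb R^K$ and each instance. For example, $E_\theta$ may be the energy produced by an arbitrary instance-dependent circuit.

The family *reproduces QAOA* if, for every depth $N$, there is a continuous map $P\mapsto\theta(P)$ on the depth-$N$ QAOA circuits with $|P|\le T$ such that

$$
|E_{\theta(P)}-E_P|\le\varepsilon W\quad\text{for every instance.} \tag{4}
$$

We denote the least such $K$ by $K(T,\varepsilon)$. We also count bits, for which no continuity is needed.

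## III. Results

### A. General Ising instances

**Theorem 1.** *Let $T\ge1$ and $0<\varepsilon\le1$. There is a pattern of $p\le e^{C\sqrt\Lambda}$ pulses, with $C$ an absolute constant, that has the following property. Every protocol $P$ with $|P|\le T$ can be assigned a protocol $P'$ of this pattern, continuously and independently of the instance, such that $|P'|\le T+1$ and*

$$
\big|\langle f(H_p)\rangle_P-\langle f(H_p)\rangle_{P'}\big|\le\varepsilon W \tag{5}
$$

*for every instance and every $1$-Lipschitz function $f$. Moreover, for $n_p=3p+2$ and every $N\ge3p+3$, there are control values for which FPC-QAOA has exactly the output distribution of $P'$.*

*Proof.* Let $k$ be the power of two in $[\sqrt\Lambda,2\sqrt\Lambda)$, and put $M=\lceil24Te^{10\sqrt\Lambda}\rceil$ and $\delta=1/\Lambda$. Cut $P$ into consecutive windows $P_1,\dots,P_M$ of equal total angle. This operation is continuous: give each window the pattern of $P$, with each pulse carrying the part of its angle that falls in that window.

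Replace each $P_j$ by the $P_j'$ of Lemma 3, and concatenate the results to form $P'$. Then $|P'|\le(1+1/\Lambda)T\le T+1$, and

$$p\le Me^{O(k)}\Lambda^{2\log_2k}=e^{O(\sqrt\Lambda)}.$$

Flipping spin $v$ changes $f(H_p)$ by at most $2(|h_v|+\sum_u|J_{uv}|)$, so $\|f(H_p)\|_{\rm Lip}\le4W$. We telescope,

$$
\Phi_P-\Phi_{P'}=\sum_{j=1}^M\Phi_{P_1'}\cdots\Phi_{P'_{j-1}}\big(\Phi_{P_j}-\Phi_{P_j'}\big)\Phi_{P_{j+1}}\cdots\Phi_{P_M}.
$$

The factors on the left are isometries, and $|P_j|+|P_j'|\le3T/M\le1/16$. By Lemma 1(a,b), the left side of Eq. (5) is at most

$$
M\Big(\frac{24T}{M}\Big)^{k+1}4e^{4T}W\le96\,Te^{4T}e^{-10\Lambda}W\le\varepsilon W. \tag{6}
$$

It remains to realize $P'$ through Eq. (3). For its $l$th pulse, give $F_{a_l}$ a value $y_l$ at the node $s_{3l}$. Set all other interior values to zero.

Monotonicity makes a schedule vanish between any two adjacent zero nodes. Together with $C^1$ continuity, it forces zero slope at $s_{3l-1}$, $s_{3l}$ and $s_{3l+1}$. On $(s_{3l-1},s_{3l+1})$ the schedule $F_{a_l}$ is therefore $y_l$ times a fixed positive bump, and the other two schedules vanish.

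For $N\ge3p+3$, each bump contains a sampling point. The steps inside it multiply to a single pulse, whose angle is a positive multiple of $y_l$. We choose $y_l$ to give the required angle. The first interval applies only $H_1$ to its eigenstate $|+\rangle$, and the last applies only a diagonal unitary. Neither affects the measurement. ∎

Theorem 1 gives $K(T,\varepsilon)\le e^{C\sqrt\Lambda}$. It also yields a performance guarantee. Take any instance and any QAOA circuit of total angle at most $T$ with $E_{\rm QAOA}<0$, including an optimally trained one of arbitrary depth. The best FPC-QAOA control values then satisfy

$$
\eta\ge1-\frac{\varepsilon W}{|E_{\rm QAOA}|}. \tag{7}
$$

For MaxCut, the expected cut fraction falls short of that of QAOA by at most $\varepsilon/2$. The Conditional Value-at-Risk objective [22] used in Ref. [7] equals $\max_t\{t-\alpha^{-1}\langle(t-H_p)_+\rangle\}$ at level $\alpha$. By Eq. (5), it is reproduced to within $\varepsilon W/\alpha$.

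Finally, $\|[H_a,O]\|\le\|O\|_{\rm Lip}$ (Appendix B) and Lemma 1(a) bound each derivative of $E_{P'}$ with respect to an angle by $4e^{4|P'|}W$. Hence $O(\Lambda)$ bits per angle suffice, and $e^{O(\sqrt\Lambda)}$ bits in total.

### B. Dense instances and optimality

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Let $T\ge11$ and $0<\varepsilon\le10^{-5}$, and let $m$ be an integer with $1\le m\le c\sqrt\Lambda$. Then $K(T,\varepsilon)\ge2^m$. Without any continuity assumption, a family that satisfies Eq. (4) must use at least $2^{2^m}$ distinct values of $\theta$, that is, at least $2^m$ bits.*

Together, Theorems 1 and 2 give Eq. (1) in this range, once $\Lambda$ exceeds an absolute constant.

To prove Theorem 2, we write $2^m$ independent signs into one short QAOA circuit. For each sign we build an instance that responds to that sign alone. The remaining time amplifies the response.

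*Step 1: instances.* Use eight colors: $\mathrm{in}$, $\mathrm{out}$, and the pairs in $\mathbb Z_3\times\{0,1\}$. Assign them eight fixed, distinct field values in $[1/4,1/2]$.

For $w\in\{0,1\}^m$, the instance $I_w$ has classes of qubits $V_0,\dots,V_{m+1}$, of sizes $n_b=2^bn_0$. Class $V_0$ has color $\mathrm{in}$, class $V_{m+1}$ has color $\mathrm{out}$, and $V_b$ has color $(b\bmod3,w_b)$ for $1\le b\le m$. Each qubit carries the field of its color, which we denote by $h_b$ on $V_b$.

Let $R$ be the tridiagonal stochastic matrix with $R_{b,b+1}=1/2$ and $R_{b+1,b}=1/4$. Set

$$
J_{uv}=\frac{R_{bb'}}{2n_{b'}}\qquad(u\in V_b,\ v\in V_{b'},\ u\ne v).
$$

These couplings are symmetric, and Eq. (2) holds. The fractions $\mu_b=n_b/n$ satisfy $\mu R=\mu$ and $\mu_{m+1}>1/2$.

*Step 2: one Lie polynomial for each instance.* Let $\mathcal D=\frac12\mathrm{ad}(H_1)$, so that $\mathcal DZ_v=-Y_v$ and $\mathcal DY_v=Z_v$. The map $\mathcal D^2$ has eigenvalue $-1$ on $Z_v$, eigenvalue $0$ on $Z_uZ_v+Y_uY_v$, and eigenvalue $-4$ on $Z_uZ_v-Y_uY_v$. Therefore

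$$
H_3=-\tfrac13\mathcal D^2(\mathcal D^2+4)H_2,
$$

$$
H_{\rm hop}:=\tfrac12\sum_{u<v}J_{uv}(Z_uZ_v+Y_uY_v)=\tfrac14(\mathcal D^2+1)(\mathcal D^2+4)H_2 .
$$

In addition, $-\frac14\mathrm{ad}(H_3)^2X_v=h_v^2X_v$. Applying a Lagrange interpolation polynomial in this map to $H_1$ gives, for each color $\mathsf c$,

$$B_{\mathsf c}=-\sum_{v\text{ of color }\mathsf c}X_v.$$

Thus $H_3$, $H_{\rm hop}$ and $B_{\mathsf c}$ are values of Lie polynomials in $\xi_1,\xi_2$ that depend on neither $m$, $w$ nor $n_0$.

Say that $O$ has *amplitude* $\zeta$ if $O|+\rangle=\sum_v\zeta_vZ_v|+\rangle$. The amplitude of $H_3$ is the field vector $h$. The state $|+\rangle$ is an eigenvector of $H_{\rm hop}$, $B_{\mathsf c}$ and $H_1$. After subtraction of that eigenvalue, these operators act on the span of the $Z_v|+\rangle$ as $J$, $2\Pi_{\mathsf c}$ and $2$, where $\Pi_{\mathsf c}$ projects onto the qubits of color $\mathsf c$.

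It follows that $\mathcal D^4$ preserves amplitudes, and that

$$\mathcal T_{\mathsf c}=-\tfrac12\mathrm{ad}(B_{\mathsf c})\,\mathrm{ad}(H_{\rm hop})$$

maps amplitude $\zeta$ to $\Pi_{\mathsf c}J\zeta$. For $w'\in\{0,1\}^m$, let $L_{w'}$ be the Lie polynomial given by the expression

$$
\hat L_{w'}=-\tfrac14\,\mathcal D^{4\kappa m}\,\mathcal T_{\rm out}\,\mathcal T_{(m\bmod3,\,w'_m)}\cdots\mathcal T_{(1,\,w'_1)}\,\mathrm{ad}(B_{\rm in})^2H_3 . \tag{8}
$$

Here $\kappa$ is an absolute integer, chosen so that all degrees lie in $[1,\kappa m]$ before $\mathcal D^{4\kappa m}$ is applied. The degrees of $L_{w'}$ then lie in $(4\kappa m,5\kappa m]$. Since $\|[L,L']\|\le2\|L\|\|L'\|$, we also have $\|L_{w'}\|\le e^{O(m)}$.

We evaluate Eq. (8) on $I_w$, starting from the amplitude $\Pi_{\rm in}h$. The matrix $J$ maps the indicator vector of $V_b$ to a vector supported on $V_{b-1}\cup V_b\cup V_{b+1}$, with value $1/8$ on $V_{b+1}$. The next projector removes $V_{b-1}$ and $V_b$, whose colors have the wrong residue or type. For $b<m$, it keeps $V_{b+1}$ exactly when $w'_{b+1}=w_{b+1}$. The amplitude of $\hat L_{w'}$ on $I_w$ is therefore

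$$
\delta_{ww'}\,h_0\,8^{-(m+1)}\,\mathbf 1_{V_{m+1}} . \tag{9}
$$

*Step 3: writing the signs.* For $\sigma\in[-1,1]^{\{0,1\}^m}$, let $L_\sigma=\sum_w\sigma_wL_w$. Then $\|L_\sigma\|\le C_1^m$ for an absolute constant $C_1$. Put

$$
k=8\kappa m,\qquad \rho=e^{-C_2m},\qquad \gamma=\rho^{5\kappa m}C_1^{-m},\qquad \nu=2\gamma h_08^{-(m+1)} .
$$

Lemma 2 applies to $\gamma L_\sigma$. It gives a standard QAOA circuit $Q_\sigma$ of fixed depth, continuous in $\sigma$, with $|Q_\sigma|\le8\cdot12^k\rho$. By Lemma 1(c), for a Pauli string $O$ of weight at most two,

$$
\big|\langle O\rangle_{Q_\sigma}-\langle+|O|+\rangle-\gamma\langle+|i[\hat L_\sigma,O]|+\rangle\big|\le(32\cdot12^k\rho)^k,
$$

provided that $32\cdot12^k\rho\le1/2$.

The right side divided by $\nu$ is at most $e^{O(m^2)}\rho^{3\kappa m}$, where the implied constant does not depend on $C_2$. We can therefore fix $C_2$ so that, for all $m\ge1$:

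- the proviso holds, and hence $|Q_\sigma|\le1$;
- the right side is at most $\nu/[200(m+2)]$;
- $e^{-C_3m^2}\le\nu\le10^{-3}$ for an absolute constant $C_3$.

The amplitude $\zeta$ of $\hat L_\sigma$ is real, and $Y_v|+\rangle=-iZ_v|+\rangle$. The expectation of $i[\hat L_\sigma,O]$ is thus $2\zeta_v$ for $O=Y_v$, and zero for $O=X_v$, $Z_v$ or $Y_uY_v$. By Eq. (9), after $Q_\sigma$ on $I_w$,

$$
\langle X_v\rangle\approx1,\qquad\langle Y_v\rangle\approx\nu\sigma_w\mathbf 1_{V_{m+1}}(v),\qquad\langle Z_v\rangle\approx0,\qquad\langle Y_uY_v\rangle\approx0. \tag{10}
$$

Each error is at most $\nu/[200(m+2)]$, uniformly in $n_0$.

*Step 4: the large-size limit.* Fix a protocol in $H_1,H_2$ and let $n_0\to\infty$. We show that the dynamics becomes that of classical spins, as in mean-field QAOA [23]. By symmetry, all qubits of $V_b$ have the same Bloch vector. We claim that it converges to a unit vector $(x_b,y_b,z_b)$, and that an $H_2$ pulse of angle $t$ rotates this vector about the $z$ axis by $2th_b+t(Rz)_b$.

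The claim holds initially, and $H_1$ pulses are exact rotations about the $x$ axis. Suppose that it holds before an $H_2$ pulse. The limiting one-qubit states are pure, so all two-qubit states converge to products. This convergence is uniform, since there are finitely many types of pairs.

For $v\in V_b$, the operator $f_v=h_v+\sum_uJ_{uv}Z_u$ therefore has mean tending to $h_b+\frac12(Rz)_b$ and variance tending to zero. The pulse fixes $Z_v$ and multiplies $X_v+iY_v$ by $e^{2itf_v}$, which proves the claim. The same factorization gives

$$
\frac En\longrightarrow\sum_b\mu_bh_bz_b+\frac14\sum_b\mu_bz_b(Rz)_b . \tag{11}
$$

*Step 5: amplification.* The spin echo

$$
e^{i\pi H_1/2}e^{-itH_2/2}e^{-i\pi H_1/2}e^{-itH_2/2}=e^{-it(H_2-H_3)}
$$

removes the fields at total angle $|t|+\pi$. One *round* consists of this echo with $t=1$, followed by the echo with $t=-1$ conjugated by $e^{-i\pi H_1/4}$. Its total angle is $2+5\pi/2<10$. Let $P_\sigma$ be $Q_\sigma$ followed by $r$ rounds.

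In the limit of Step 4, the first echo sends $y$ to $y\cos(Rz)+x\sin(Rz)$, entrywise. The second sends $z$ to $z\cos(Ry)+x\sin(Ry)$. Let $u_0=y$ and $u_1=z$ be the values after $Q_\sigma$. The successive updates are

$$
u_{j+1}=u_{j-1}\cos(Ru_j)+x\sin(Ru_j), \tag{12}
$$

where $x$ is the current $x$ component. At the end, $z=u_{2r+1}$.

Let $\varphi=(1+\sqrt5)/2$, and suppose that $r\ge1$ and

$$\bar\nu:=\nu\varphi^{2r+1}\le1/200.$$

Vector norms below are maximum norms. Equation (12) gives $\|u_{j+1}\|\le\|u_{j-1}\|+\|u_j\|$, so

$$\|u_j\|\le\beta_j:=2\nu\varphi^j\le1/100\qquad(j\le2r+1).$$

Each rotation angle is thus at most $1/100$, and $x$ stays positive. At update $j$ we have $0\le1-x\le2\beta_j^2$. Consequently,

$$
\|u_{j+1}-u_{j-1}-Ru_j\|\le\big(\tfrac12+2+\tfrac16\big)\beta_j^3\le24\nu^3\varphi^{3j}.
$$

Compare this with the linear recursion $\bar u_{j+1}=\bar u_{j-1}+R\bar u_j$. Start it with $\bar u_1=0$ and with $\bar u_0$ equal to $\nu\sigma_w$ in entry $m+1$ and zero elsewhere. By Eq. (10), the errors $e_j=\varphi^{-j}\|u_j-\bar u_j\|$ satisfy $e_0,e_1\le\nu/200$. Since $\varphi^{-2}+\varphi^{-1}=1$, they also satisfy

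$$e_{j+1}\le\max(e_{j-1},e_j)+24\nu^3\varphi^{2j-1}.$$

Summing over $1\le j\le2r$ gives

$$
\|z-\bar u_{2r+1}\|\le\bar\nu\big(\tfrac1{200}+10\bar\nu^2\big).
$$

Now let $|\sigma_w|=1$. All entries of $\sigma_w\bar u_j$ are nonnegative. Because $\mu R=\mu$, their $\mu$-average obeys the Fibonacci recursion, and hence

$$\sigma_w\,\mu\cdot\bar u_{2r+1}\ge\tfrac12\nu\varphi^{2r-2}\ge\bar\nu/9.$$

Using $1/4\le h_b\le1/2$ and $\|z\|\le2\bar\nu$ in Eq. (11), we obtain on $I_w$

$$
\lim_{n_0\to\infty}\frac{\sigma_wE_{P_\sigma}}n\ge\frac{\bar\nu}{36}-\frac{\bar\nu}2\Big(\frac1{200}+10\bar\nu^2\Big)-\bar\nu^2>\frac{\bar\nu}{50}. \tag{13}
$$

*Step 6: counting.* Take $c=(22C_3)^{-1/2}$. Let $r$ be the largest integer with $1+10r\le T$ and $\nu\varphi^{2r+1}\le1/200$. Then $r\ge1$ and $|P_\sigma|\le T$.

If $r+1$ violates the second condition, then $\bar\nu>1/(200\varphi^2)>50\varepsilon$. Otherwise it violates the first, so $r>T/21$. Since $2\ln\varphi>21/22$, this gives

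$$\bar\nu\ge e^{T/22-C_3m^2}\ge\varepsilon^{1/22}\ge50\varepsilon.$$

In both cases, Eq. (13) shows that for large $n_0$

$$
\sigma_wE_{P_\sigma}>\varepsilon W\quad\text{on }I_w\text{, whenever }|\sigma_w|=1. \tag{14}
$$

Suppose that a family with $K<2^m$ reproduces QAOA. The map $\sigma\mapsto\theta(P_\sigma)$ is continuous on the boundary of the cube, which is a sphere of dimension $2^m-1$. The Borsuk–Ulam theorem states that a continuous map from such a sphere to $\mathbb R^K$, with $K\le2^m-1$, takes equal values at some antipodal pair $\pm\sigma$.

Choose $w$ with $|\sigma_w|=1$. By Eq. (14), the energies of $P_\sigma$ and $P_{-\sigma}$ on a large $I_w$ differ by more than $2\varepsilon W$. This contradicts Eq. (4).

Any two distinct vertices of the cube also have opposite signs in some coordinate. They therefore require different values of $\theta$, which proves the bound on bits. ∎

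### C. Lattice and chain connectivity

The growth in $T$ relies on fast spreading of operators. The growth in $1/\varepsilon$ is already present in one dimension.

**Theorem 3.** *Let $T\ge2$ and $0<\varepsilon\le1$.*

*(a) Restrict to interaction graphs whose balls of radius $r$ contain at most $c_0(1+r)^D$ vertices, and put $\Lambda'=\ln(eT/\varepsilon)$. Then Theorem 1 holds for $f(x)=x$ with $p\le Te^{C'\sqrt{\Lambda'}}$ and $|P'|\le(1+1/\Lambda')T$. The constant $C'$ depends only on $c_0$ and $D$.*

*(b) Restrict to open chains. Then at least $2^m$ parameters are necessary for every integer $1\le m\le c'\sqrt{\ln(1/\varepsilon)}$, where $c'>0$ is absolute.*

*Proof.* (a) Let $O$ be a Pauli string of $H_p$, and iterate Eq. (B2) along a protocol of total angle at most $T$. The terms of order $r$ in the angles are supported within distance $r$ of $O$. Their sum over vertices is at most $4(4T)^r/r!$.

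The orders $r>r_0=\lceil8eT\rceil$ contribute at most $4$ in total. Within distance $r_0$, we use the trivial bound $d_v\le2$. Thus the evolved $H_p$ has Lipschitz norm $O(T^D)W$, which replaces $4e^{4T}W$ in Eq. (6). It suffices to take $k\in[\sqrt{\Lambda'},2\sqrt{\Lambda'})$, $\delta=1/\Lambda'$ and $M=\lceil24Te^{C''\sqrt{\Lambda'}}\rceil$, with $C''$ sufficiently large.

(b) In Step 1, let each $V_b$ be a single qubit, with nearest-neighbor couplings $1/8$. Steps 2 and 3 are unchanged.

Follow $Q_\sigma$ by the $H_1$ pulse of angle $\pm\pi/4$ that turns the measurement of $Z$ into that of $Y$. The total angle is below $2$. Since $W\le m+2$, Eq. (10) gives $\sigma_wE\ge\nu/4-\nu/200>\nu/5$ whenever $|\sigma_w|=1$.

Equation (14) therefore holds when $\varepsilon\le\nu/[5(m+2)]$, which is true for $m\le c'\sqrt{\ln(1/\varepsilon)}$. The counting argument of Step 6 then applies. ∎

## IV. Analysis and Conclusion

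In this work, we have determined the number of parameters needed to reproduce QAOA at a given total angle and accuracy, up to a constant factor in the exponent. The result supports the central proposal of Ref. [7]. A count independent of size and depth suffices on every normalized Ising instance, and Eq. (7) turns the observed enhancement ratio into a worst-case bound. With control values chosen by signature matching, FPC-QAOA attains the optimal scaling among all ansätze.

The result also limits the proposal. No family can reproduce QAOA with a count that is constant, or even polynomial in $T$ and $\ln(1/\varepsilon)$. Rapid variations of the angles address exponentially many independent commutators, and a dense instance can amplify any one of them into a macroscopic energy difference.

The theorems have three limitations. First, they are asymptotic, with large constants, and they reduce the parameter count only when the target depth exceeds $p$. Second, the construction uses angles of both signs. Third, the lower bound concerns reproducing every circuit on all instances at once. It does not exclude that fewer parameters, tuned separately for each instance, reach the optimal energy.

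Deciding this last question is a natural next step. It also remains open whether superpolynomial growth in $T$ occurs on graphs of bounded degree.

## V. Data availability

All results are analytical. No experiments or simulations were performed.

## Appendix A: Pseudocode

```
match(P, k, δ)
  if k = 1: return three pulses with the net angles of H1, H2, H3 in P
  cut P into q pieces of equal total angle, with q from Eq. (B3)
  P'' = concatenation of match(piece, k/2, δ)
  L   = S(P'')^(-1) S(P) - 1, truncated at degree k
  return P'' followed by the protocol of Lemma 2 for L

control_values(P, T, ε, N)
  choose k, M, δ as in the proof of Theorem 1
  cut P into M windows of equal total angle
  P' = concatenation of match(window, k, δ)
  set all interior control values to zero
  for each pulse l of P':
    set F_(a_l) at node 3l so that its sampled bump has angle t_l
```

## Appendix B: Proofs of the lemmas

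**Proof of Lemma 1.** For a Pauli expansion $G=\sum_Ag_AA$, define $\|G\|_{\rm loc}=\max_v\sum_{A\ni v}|g_A|$, where $A\ni v$ means that $A$ acts on $v$. Then $\|H_a\|_{\rm loc}\le1$. The Leibniz rule gives $\|[A,O]\|\le\sum_{v\in A}d_v(O)$, and therefore

$$
\|[G,O]\|\le\|G\|_{\rm loc}\|O\|_{\rm Lip}. \tag{B1}
$$

(a) The terms of $H_a=\sum_Ag_AA$ commute with one another. For a Pauli operator $A'$ on qubit $v$,

$$e^{-itH_a}A'e^{itH_a}=A'e^{2itH'},$$

where $H'$ collects the terms that anticommute with $A'$. Since $\|[e^{2itH'},O]\|\le2|t|\,\|[H',O]\|$, we find

$$
d_v(e^{itH_a}Oe^{-itH_a})\le d_v(O)+2|t|\sum_{A\ni v}|g_A|\sum_{u\in A}d_u(O). \tag{B2}
$$

Each $A$ has weight at most two. Summing over $v$ shows that one pulse multiplies the Lipschitz norm by at most $1+4|t|\le e^{4|t|}$.

(b) Let $Q$ be the inverse of $P'$ followed by $P$. Then $|Q|=\ell$, and $S(Q)=1$ through degree $k$. Since $\Phi_{P'}$ is an isometry, it suffices to bound $\|\Phi_Q(O)-O\|$.

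Multiply all angles of $Q$ by $\lambda\in[0,1]$, and call the resulting evolution $\Phi_\lambda$. Differentiation gives

$$
\partial_\lambda\Phi_\lambda=\Phi_\lambda\,\mathrm{ad}(G_\lambda),\qquad G_\lambda=\sum_lt_l\,(\Phi_\lambda^{>l})^{-1}(H_{a_l})=\sum_{r\ge0}\lambda^rG^{(r)},
$$

where $\Phi^{>l}_\lambda$ contains the pulses after the $l$th.

Suppose that $G$ consists of strings of weight at most $s$. Then $\mathrm{ad}(H_a)G$ consists of strings of weight at most $s+1$, and

$$\|\mathrm{ad}(H_a)G\|_{\rm loc}\le2(s+2)\|G\|_{\rm loc}.$$

Indeed, each overlapping pair of terms contributes with a factor at most $2$. The pairs in which a given vertex lies in the term of $H_a$ have total weight at most $2\|G\|_{\rm loc}$. Those in which it lies in the term of $G$ have total weight at most $s\|G\|_{\rm loc}$.

An $r$-fold nested commutator applied to a generator thus has local norm at most $2^r(r+3)!/6\le8^rr!$. It follows that $\|G^{(r)}\|_{\rm loc}\le\ell(8\ell)^r$.

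Because $\Phi_\lambda=\mathrm{id}+O(\lambda^{k+1})$, we have $\mathrm{ad}(G^{(r)})=0$ for $r<k$. Integrating over $\lambda$ and using Eq. (B1),

$$
\|\Phi_Q(O)-O\|\le\sum_{r\ge k}\ell(8\ell)^r\|O\|_{\rm Lip}\le(8\ell)^{k+1}\|O\|_{\rm Lip}.
$$

(c) Applying $\mathrm{ad}(H_a)$ to a string of weight $s$ gives strings of weight at most $s+1$, whose coefficients have absolute sum at most $2s$. After $r$ applications, the norm is at most $2^r(r+1)!\le4^rr!$. Multiplying by $|P|^r/r!$ proves the claim. ∎

**Proof of Lemma 2.** We work modulo terms of degree above $k$. If $U$ and $V$ contain only degrees above $k/2$, then $(1+U)(1+V)=1+U+V$ and $(1+U)^{-1}=1-U$.

The Dynkin–Specht–Wever theorem [24] states that a homogeneous Lie polynomial $L_j=\sum_wc_ww$ of degree $j$ equals $j^{-1}\sum_wc_w[w]$. Here $[w]$ is the left-nested bracket of the letters of the word $w$. It therefore suffices to realize each $1+c[w]$, with $|c|\le\rho^j$, and to concatenate the results.

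Form the left-nested group commutator of pulses along $w$. Give the first letter the angle $\varsigma\tau$, with $\varsigma=\pm1$, and give the others the angle $\tau\ge0$. This protocol $Q(\tau)$ has fewer than $3\cdot2^{j-1}$ pulses. Its signature is $1+\sum_{s=j}^k\tau^sU_s$, with $U_j=\varsigma[w]$.

For $r=j+1,\dots,k$ in turn, replace

$$
Q(\tau)\longrightarrow Q(2^{1/r}\tau)\,Q(\tau)^{-1}Q(\tau)^{-1}.
$$

This multiplies $U_s$ by $2^{s/r}-2$, and so removes $U_r$. The final signature is

$$1+\varsigma\Gamma\tau^j[w],\qquad\Gamma=\prod_{r=j+1}^k(2^{j/r}-2).$$

Concavity gives $1-2^{-y}\ge y/2$ on $[0,1]$, and hence

$$
|\Gamma|\ge\prod_{r=j+1}^k\frac{r-j}r=\binom kj^{-1}\ge2^{-k}.
$$

Choose $\varsigma=\mathrm{sign}(c/\Gamma)$ and $\tau=|c/\Gamma|^{1/j}\le2^{k/j}\rho\le4\rho$. Both $\tau$ and $\varsigma\tau$ are continuous in $c$ and vanish at $c=0$.

The replacements enlarge the angles by a factor at most $\prod_r2^{1/r}\le2$. They leave at most $3^{k-j}\cdot3\cdot2^{j-1}\le3^k$ pulses per word. There are at most $\frac32\cdot3^k$ words, and $\frac32\cdot9^k\le12^k$ for $k\ge2$. ∎

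**Proof of Lemma 3.** We prove by induction that $|P'|\le[1+\delta(1-1/k)]\,|P|$. For $k=1$, use three pulses that carry the net angles of the three generators.

For $k\ge2$, put $\ell=|P|$, which we may assume to be positive, and set

$$
\chi=\frac{\delta}{8k\,12^k},\qquad q=\Big\lceil\frac{1200}{\chi^2}\Big\rceil. \tag{B3}
$$

Cut $P$ into $q$ pieces of total angle $\ell/q$. Replace each by its match through degree $k/2$, which has total angle at most $2\ell/q$. Call the concatenation $P''$.

Write $S(P'')^{-1}S(P)=1+L$ modulo degrees above $k$. All degrees in $L$ exceed $k/2$, so $L=\log(1+L)$ to this order. By the Baker–Campbell–Hausdorff theorem [24], the logarithm of a product of exponentials of letters is a Lie series. Hence $L$ is a Lie polynomial.

To bound $L$, use the submultiplicative norm $\|S\|_*=\sum_r\ell^{-r}\|S_r\|$, where $S_r$ is the part of degree $r$. It satisfies $\|S(Q)\|_*\le e^{|Q|/\ell}$ for every protocol $Q$. The signatures of a piece and its match differ by at most

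$$2\sum_{r>k/2}\frac{(2/q)^r}{r!}\le2e\,(2/q)^{k/2+1}.$$

Telescoping over the pieces costs a factor $qe^2$, and multiplying by $S(P'')^{-1}$ costs a further $e^2$. Thus

$$
\|L\|_*\le4e^5(2/q)^{k/2}\le600\,(\chi^2/600)^{k/2}\le\chi^k ,
$$

and so $\|L_j\|\le(\chi\ell)^j$ for $j\le k$.

Append to $P''$ the protocol of Lemma 2 for $L$. The result $P'$ has the signature of $P$ through degree $k$. The appended angle is at most $8\cdot12^k\chi\ell=\delta\ell/k$, which closes the induction.

Every operation is continuous, and the pattern depends only on $k$ and $\delta$. The number of pulses obeys

$$p_k\le qp_{k/2}+12^k\le2qp_{k/2},\qquad 2q\le e^{O(k)}\delta^{-2}.$$

Multiplying over $k,k/2,\dots,2$ gives $p_k\le e^{O(k)}\delta^{-2\log_2k}$. ∎

## References

[1] E. Farhi, J. Goldstone, and S. Gutmann, arXiv:1411.4028.

[2] L. Bittel and M. Kliesch, Phys. Rev. Lett. **127**, 120502 (2021).

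[3] M. Larocca *et al.*, Nat. Rev. Phys. **7**, 174 (2025).

[4] L. Zhou, S.-T. Wang, S. Choi, H. Pichler, and M. D. Lukin, Phys. Rev. X **10**, 021067 (2020).

[5] J. A. Montañez-Barrera and K. Michielsen, arXiv:2405.09169.

[6] A. Apte *et al.*, arXiv:2504.01694.

[7] S. Saavedra-Pino, R. Quispe-Mendizábal, G. Alvarado Barrios, E. Solano, J. C. Retamal, and F. Albarrán-Arriagada, arXiv:2512.21181.

[8] S. Boulebnane, J. Sud, R. Shaydulin, and M. Pistoia, arXiv:2503.09563.

[9] A. Biswas, N. Kashyap, and A. Gopalan, arXiv:2612.04812.

[10] M. Suzuki, J. Math. Phys. **32**, 400 (1991).

[11] L. T. Brady, C. L. Baldwin, A. Bapat, Y. Kharkov, and A. V. Gorshkov, Phys. Rev. Lett. **126**, 070505 (2021).

[12] E. Ferrucci, O. Perrée, and T. Lyons, arXiv:2607.26281.

[13] H. Mackay, D. Kim, T. V. Vu, and T. Kuwahara, arXiv:2609.27497.

[14] S. Lloyd and S. Montangero, Phys. Rev. Lett. **113**, 010502 (2014).

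[15] K.-T. Chen, Ann. Math. **65**, 163 (1957).

[16] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[17] G. De Palma, M. Marvian, D. Trevisan, and S. Lloyd, IEEE Trans. Inf. Theory **67**, 6627 (2021).

[18] W.-L. Chow, Math. Ann. **117**, 98 (1939).

[19] A. M. Childs and N. Wiebe, J. Math. Phys. **54**, 062202 (2013).

[20] C. M. Dawson and M. A. Nielsen, Quantum Inf. Comput. **6**, 81 (2006).

[21] R. A. DeVore, R. Howard, and C. Micchelli, Manuscripta Math. **63**, 469 (1989).

[22] P. K. Barkoutsos, G. Nannicini, A. Robert, I. Tavernelli, and S. Woerner, Quantum **4**, 256 (2020).

[23] A. Misra-Spieldenner *et al.*, PRX Quantum **4**, 030335 (2023).

[24] C. Reutenauer, *Free Lie Algebras* (Oxford University Press, 1993).
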